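\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\sph}{\widehat{\mathbb{C}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ol}{\overline}
\title[Approximation of maps into singular spaces]
{Approximation and Interpolation on sets in $\cx$ for maps into singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
\subsection{Notation}
We study Mergelyan approximation, with interpolation, for maps from a
compact set $K\subset\cx$ into a complex space $Y$ which may be
singular. Complex spaces are reduced and second countable. We write
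$S$ for the singular locus of $Y$, and $\dist$ for a complete metric
inducing its topology. The unit disc is $\Delta$, the Riemann sphere
is $\sph$, and a \emph{hole} of $K$ is any component of
$\sph\setminus K$.

Let $\A(K,Y)$ be the space of continuous maps $K\to Y$ that are
holomorphic on the interior $K^\circ$. Such a map is
\emph{holomorphic near} a compact set $H\subset K$ if, for some open
$U\supset H$, it agrees on $K\cap U$ with a holomorphic map $U\to Y$.
The maps holomorphic near $K$ form $\OO(K,Y)$. When $Y=\cx$ we write
$\A(K)$ and $\OO(K)$. Call $f\in\A(K,Y)$ \emph{approximable} if for
every finite $\PP\subset K$ and every $\epsilon>0$ there is a
$g\in\OO(K,Y)$ with $\dist(f,g)<\epsilon$ on $K$ and $g=f$ on $\PP$.

In the terminology of Chakrabarti \cite{chak}, $K$ has property $A_1$
if $\OO(K)$ is dense in $\A(K)$. It has property $A_2$ if every
$f\in\A(K,Y)$ is approximable whenever $Y$ is a manifold, and property
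$A_3$ if the analogous statement holds for sections of holomorphic
submersions $Y\to\cx$. A set with finitely many holes has property
$A_1$, by Mergelyan's theorem.

\subsection{Known results}
A \emph{Jordan domain} is a bounded domain whose boundary consists of
finitely many disjoint Jordan curves. The class $\mathfrak C_0$
consists of the finite unions of closures of disjoint Jordan domains
(the \emph{summands}), any two closures meeting in a finite set. The
main results of \cite{chak} are that these sets have property $A_2$,
that they have property $A_3$ when the summands have $\mathcal C^2$
boundary, and that locally contractible one-dimensional continua have
property $A_3$.

The question raised there, whether $A_1$ is already enough, was
settled by Forstneri\v c \cite[Theorem 1.4]{forst} with the help of a
theorem of Poletsky \cite{pol}. See also \cite[\S7.2]{ffw}.

\begin{proposition}\label{known1}
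If $K$ has property $A_1$ and $Y$ is a complex manifold, then
$\OO(K,Y)$ is dense in $\A(K,Y)$.
\end{proposition}

For singular targets, the best result we know of is due to Drinovec
Drnov\v sek and Forstneri\v c \cite[Theorem 5.1]{df}.

\begin{proposition}\label{known2}
Let $\Omega\Subset\cx$ be a smoothly bounded domain and $Y$ a complex
space. A map in $\A(\ol\Omega,Y)$ of class $\mathcal C^r$, $r\ge2$, is
a $\mathcal C^r$ limit of maps in $\OO(\ol\Omega,Y)$, with
interpolation of jets at finitely many points of $\Omega$.
\end{proposition}

Both results hold on Riemann surfaces as well. The proof of the first
retracts a neighborhood in Euclidean space onto the target, which is
impossible at a singular point. The proof of the second shifts the
boundary into $\Omega$, and needs a regular boundary.

\subsection{Maps into singular spaces}
Our main result requires no regularity of the set or of the map. It
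allows the boundary values, and the interpolated values, to be
singular.

\begin{theorem}\label{main}
Let $K$ have property $A_1$, let $Y$ be locally irreducible, and let
$f\in\A(K,Y)$. Put $E=\ol{K^\circ}\cap f^{-1}(S)$, and assume that
\begin{itemize}
\item[(a)] $f$ is constant on each connected component of $E$;
\item[(b)] some neighborhood of $E$ meets only finitely many holes of $K$.
\end{itemize}
Then $f$ is approximable.
\end{theorem}

Conditions (a) and (b) are vacuous if $Y$ is a manifold, so
Proposition~\ref{known1} is included. They are also vacuous if
$K^\circ=\emptyset$. Condition (a) always holds if $S$ is discrete.
Together with Theorem~\ref{sharp}(1) below, this gives the full
Mergelyan theorem for isolated singularities, and in particular for
all normal surfaces.

\begin{corollary}\label{isolated}
For a complex space $Y$ with isolated singularities, the following are
equivalent:
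\begin{enumerate}
\item $Y$ is locally irreducible;
\item for every compact $K\subset\cx$ with finitely many holes, every
$f\in\A(K,Y)$ is approximable.
\end{enumerate}
\end{corollary}

On the sets considered in \cite{chak}, the singularities need not be
isolated.

\begin{corollary}\label{jordan}
Let $K\in\mathfrak C_0$ and $f\in\A(K,Y)$. If $Y$ is locally
irreducible and $f$ maps no summand into $S$, then $f$ is
approximable. If $K$ has only one summand, then $f$ is approximable
with no assumption on $Y$ or $f$.
\end{corollary}

There is a version for sections. Call a holomorphic map
$\phi:Y\to\cx$ a \emph{submersion} if it is locally a projection
$D\times Y'\to D$, with $D\subset\cx$ open and $Y'$ a complex space.

\begin{corollary}\label{sections}
If the map $f$ in Theorem~\ref{main} is a section of a submersion
$\phi:Y\to\cx$, then the approximating and interpolating maps can be
taken to be sections of $\phi$.
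\end{corollary}

The natural guess is that Proposition~\ref{known1} holds for all
normal spaces. This is false, and none of the three assumptions on $Y$
and $f$ in Theorem~\ref{main} can be deleted.

\begin{theorem}\label{sharp}
In each of the following cases some $f\in\A(K,Y)$ is not a uniform
limit of maps in $\OO(K,Y)$.
\begin{enumerate}
\item $K=[-1,1]$, and $Y$ is any space that is not locally irreducible.
\item $K$ is the union of two tangent discs, and $Y$ is the normal
threefold $\{x^3+ty^3+t^2w^3=0\}\subset\cx^4$.
\item $K$ is a certain set with property $A_1$, and $Y$ is the normal
surface $\{x^4+y^4+w^4=0\}\subset\cx^3$. Here $f^{-1}(S)$ is one point.
\end{enumerate}
\end{theorem}

\subsection{}
In \S\ref{patching} we patch maps across sets where their values are
nonsingular. Near $E$ we do not deform $f$ in the target. We compose
it with a holomorphic map which sends $K$ into the open set where $f$
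is holomorphic, and which is close to the identity where the patching
takes place. For an irregular $K$ this map must satisfy infinitely
many conditions at once. Its construction in \S\ref{reparam}, from an
infinite Pick problem, is the main new step. Theorem~\ref{main} and
its corollaries are proved in \S\ref{mainproof}, and
Theorem~\ref{sharp} in \S\ref{examples}.

Besides Cartan's Theorems A and B and textbook function theory, we use
the following facts.
\begin{itemize}
\item[(F1)] A complex space is triangulable \cite{gies}, hence an
absolute neighborhood retract. So a continuous map into it from a
planar compact set extends to a neighborhood, and a small perturbation
of such a map on a closed subset extends to a small perturbation of
the whole map.
\item[(F2)] If $Y$ is locally irreducible, then $U\setminus S$ is
connected for each connected open $U\subset Y$. In any $Y$, each point
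is $F(0)$ for a holomorphic $F:\Delta\to Y$ with
$F^{-1}(S)\subset\{0\}$.
\item[(F3)] A complex space with a continuous strongly
plurisubharmonic exhaustion is Stein \cite{nar2}. If its local
embedding dimension is bounded, it is then isomorphic to a closed
analytic subset of some $\cx^q$ \cite{nar1}.
\item[(F4)] If $K$ has property $A_1$, so does its intersection with a
closed disc \cite[Theorem 1]{bj}.
\item[(F5)] Let $B\subset\cx$ be compact with finitely many holes.
Each point of $\partial B$ is a peak point for $\A(B)$. Each
holomorphic function on $B^\circ$ of modulus at most $r$ is a
pointwise limit on $B^\circ$ of a sequence in $\A(B)$ with the same
bound. See \cite{as}, \cite{davie} and \cite[Chapters VI, VIII]{gam}.
\end{itemize}

\section{Patching away from the Singular Locus}\label{patching}
\subsection{A neighborhood of the graph}
We first adapt Poletsky's method \cite{pol} to singular spaces. The
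point is that the local approximations need not take values in $Y$.

\begin{lemma}\label{stein}
If $K$ has property $A_1$ and $f\in\A(K,Y)$, then the graph of $f$ has
an open neighborhood $Z\subset\cx\times Y$ isomorphic to a closed
analytic subset of some $\cx^q$.
\end{lemma}

\begin{proof}
Extend $f$ continuously to a neighborhood of $K$. Choose finitely many
discs $D_j\Subset D_j'$, open sets $U_j\Subset U_j'\subset Y$, and
local embeddings $e_j:U_j'\to\cx^n$, such that the $D_j$ cover $K$ and
$f(K\cap\ol{D_j'})\subset U_j$. Take smooth cutoffs $\theta_j$, equal
to $1$ on $U_j$ and compactly supported in $U_j'$. Let $\varrho$ be
the pullback to $Y$ of Euclidean distance by the map
$(\theta_j,\theta_je_j)_j$. On $U_j$, $\varrho(y,y')$ is comparable to
$|e_j(y)-e_j(y')|$. Fix $r>0$ and a bounded neighborhood
$O_0\subset\bigcup D_j$ of $K$ such that $z\in O_0\cap\ol{D_j'}$ and
$\varrho(y,f(z))\le r$ imply $y\in U_j$.

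Given $\delta>0$, (F4) yields an open set $O$ with
$K\subset O\subset O_0$, and $\cx^n$-valued maps $g_j$ holomorphic on
a neighborhood of $O\cap\ol{D_j'}$, with $|g_j-e_j\circ f|<\delta$ on
that set. On $T=\{(z,y):z\in O,\ \varrho(y,f(z))<r\}$ put
\[
u_0=\log\bigl(\delta^2+\varrho(y,f(z))^2\bigr),\qquad
u_j=\log\bigl(\delta^2+|e_j(y)-g_j(z)|^2\bigr)\quad(z\in D_j').
\]
Then $|u_j-u_0|\le C$, with $C>0$ independent of $\delta$. Take smooth
$\tau_j:\cx\to[0,3C]$, equal to $3C$ on $D_j$ and compactly supported
in $D_j'$. Take $A$ so large that each $\tau_j+A|z|^2$ is strictly
subharmonic, and set
\[
u=\max\{u_j+\tau_j(z)+A|z|^2: j\text{ such that }z\in D_j'\}.
\]
The $j$th term is not the largest when $z$ is near $\partial D_j'$.
Hence $u$ is continuous and strongly plurisubharmonic on $T$, and
$|u-u_0|\le C'$ with $C'$ independent of $\delta$.

Let $c=\log(r^2/4)-C'$ and $Z=\{u<c\}$. On $Z$ we have
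$\varrho(y,f(z))<r/2$, and $Z$ contains the graph if $\delta$ is
small. If $v$ is a continuous subharmonic exhaustion of $O$, then
$u+(c-u)^{-1}+v(z)$ is a strongly plurisubharmonic exhaustion of $Z$.
Now apply (F3).
\end{proof}

We regard $Z$ as a subset of $\cx^q$. If the graph of a map $G$ lies
in $Z$, we write $\hat G(z)=(z,G(z))\in Z\subset\cx^q$. The singular
locus of $Z$ is $Z_{\rm sing}=Z\cap(\cx\times S)$.

\subsection{Correcting an almost holomorphic map}
As in \cite{df}, we use deformations which leave the singular locus
fixed.

\begin{lemma}\label{correct}
Let $Z_0\subset Z$ and $Y_0\subset Y\setminus S$ be compact,
$\PP\subset\cx$ finite, and $\epsilon>0$. There is a $\delta>0$ with
the following property. Let $L\subset\cx$ be compact, and let
$G:L\to Y$ be continuous with graph in $Z_0$. Suppose that $\hat G$ is
smooth on $L^\circ$, that $\alpha=\partial\hat G/\partial\bar z$
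vanishes outside $G^{-1}(Y_0)$, and that
$\|\alpha\|_{L^4(L^\circ)}<\delta$. Then there is a $g\in\A(L,Y)$ with
$\dist(g,G)<\epsilon$, $g=G$ on $\PP\cap L$, and
$g^{-1}(S)=G^{-1}(S)$.
\end{lemma}

\begin{proof}
Let $Z_1=Z_0\cap(\cx\times Y_0)$. By Theorem A there are holomorphic
vector fields $V_1,\dots,V_m$ on $\cx^q$ which are tangent to $Z$,
vanish on $Z_{\rm sing}$, and span $T_xZ$ for $x\in Z_1$. Let
$\Theta(x,t)$ be the composition of their flows for times
$t_1,\dots,t_m$. For small $t_0$ it is holomorphic near
$Z_0\times\{|t|\le t_0\}$, and it preserves $Z_{\rm sing}$ and
$Z\setminus Z_{\rm sing}$. Moreover $\partial_t\Theta(x,t)$ has image
$T_{\Theta(x,t)}Z$ for $x\in Z_1$. For such $x$ put
$\Phi(x,t)=-(\partial_t\Theta)^+\partial_x\Theta$, where $+$ denotes
the Moore--Penrose inverse. Then $\Phi$ is bounded, uniformly
Lipschitz in $t$, and
\begin{equation}\label{cancel}
\partial_x\Theta\,v+\partial_t\Theta\,\Phi v=0\qquad(v\in T_xZ).
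\end{equation}

For $\beta\in L^4(L^\circ)$, let $\mathcal T\beta$ be the Cauchy
transform of $\beta$ minus its Lagrange interpolation polynomial at
$\PP$. Then $\mathcal T\beta\in W^{1,4}_{\rm loc}$ vanishes on $\PP$
and $\partial_{\bar z}\mathcal T\beta=\beta$ on $L^\circ$. The norm of
$\mathcal T:L^4(L^\circ)\to\mathcal C(L)$ is bounded in terms of $Z_0$
and $\PP$. So for small $\delta$ the map
$t\mapsto\mathcal T[\Phi(\hat G,t)\alpha]$ is a contraction of the
ball of radius $t_0$ in $\mathcal C(L,\cx^m)$, and its fixed point $t$
is $O(\delta)$. Here the bracket is zero wherever $\alpha$ is.

By \eqref{cancel} and the chain rule, $\Theta(\hat G,t)$ has zero
$\bar z$-derivative on $L^\circ$, so it is holomorphic there. Its
projection to $Y$ is the required $g$.
\end{proof}

\subsection{The patching result}
From now on $\PP$ is a finite subset of $K$.

\begin{proposition}\label{patch}
Let $f\in\A(K,Y)$ have graph in $Z$, and let $\chi:\cx\to[0,1]$ be
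smooth. Put $B=K\cap\supp\chi$ and $Q=B\cap\supp(1-\chi)$, and assume
$f(Q)\cap S=\emptyset$. Let $g_\nu\in\OO(B,Y)$ have graphs over $B$ in
a fixed compact subset of $Z$, equal $f$ on $\PP\cap B$, and converge
to $f$ uniformly on $Q$. Let $H\subset K$ be a compact set such that
$f$ is holomorphic near $H\cap\supp(1-\chi)$.

Then for large $\nu$ there are $f_\nu\in\A(K,Y)$, holomorphic near $H$
and equal to $f$ on $\PP$, such that $\dist(f_\nu,g_\nu)\to0$
uniformly on $B$, $f_\nu\to f$ uniformly on $K\setminus B$, and
$f_\nu^{-1}(S)\setminus B=f^{-1}(S)\setminus B$.
\end{proposition}

\begin{proof}
Near each point of $\hat f(Q)$ there is a local holomorphic retraction
of $\cx^q$ onto $Z$. Choose finitely many of these, $\rho_j$, and
smooth cutoffs $\chi_j$, so that $\rho_j$ is defined near
$\hat f(Q\cap\supp\chi_j)$ and the interiors of the sets
$\{\chi_j=1\}$ cover $Q$. Let $\rho(z,\cdot)$ be the composition of
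the maps $x\mapsto x+\chi_j(z)(\rho_j(x)-x)$. Near
$\{(z,\hat f(z)):z\in Q\}$ the map $\rho$ is smooth, holomorphic in
$x$, and $Z$-valued. For $x\in Z$ we have $\rho(z,x)=x$, and hence
$\partial_{\bar z}\rho(z,x)=0$.

Let $L_\nu$ be the union of $K$ and a very thin compact neighborhood
of $H$. On $L_\nu$ define $G_\nu=f$ off $\supp\chi$ and $G_\nu=g_\nu$
off $\supp(1-\chi)$. Elsewhere let $G_\nu$ be the projection to $Y$ of
$\rho(z,\chi\hat g_\nu+(1-\chi)\hat f)$. These formulas fit together
smoothly on $L_\nu^\circ$. The $\bar z$-derivative of the last
expression is
\[
\partial_{\bar z}\rho+\partial_x\rho\cdot(\hat g_\nu-\hat f)\,
\partial_{\bar z}\chi .
\]
It tends to zero uniformly if the neighborhoods shrink fast enough,
and where it is nonzero, $G_\nu$ is close to $f(Q)$.
Lemma~\ref{correct} finishes the proof.
\end{proof}

\begin{proposition}\label{regular}
Let $K$ have property $A_1$, and let $H,Q\subset K$ be compact.
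Suppose that $f\in\A(K,Y)$ is holomorphic near $H$ and
$f(Q)\cap S=\emptyset$. Then $f$ is a uniform limit of maps
$g\in\A(K,Y)$, holomorphic near $H\cup Q$, with $g=f$ on $\PP$ and
$g^{-1}(S)=f^{-1}(S)$. In particular, $f$ is approximable if it is
holomorphic near $f^{-1}(S)$.
\end{proposition}

\begin{proof}
By induction over a finite cover of $Q$, we may assume that $Q$ lies
in a disc $D$ with $f(K\cap\ol D)$ in a chart of $Y\setminus S$. By
(F4) and Lagrange interpolation, $f|_{K\cap\ol D}$ is approximable.
Apply Lemma~\ref{stein} and Proposition~\ref{patch}, with $\chi$
supported in $D$ and equal to $1$ near the given set $Q$. For the last
assertion let $H$ be a small neighborhood of $f^{-1}(S)$ in $K$, and
$Q=\ol{K\setminus H}$.
\end{proof}

As a first application, we combine several discs into one.

\begin{lemma}\label{merge}
Let $Y$ be connected and locally irreducible. Let
$F_1,\dots,F_m:\Delta\to Y$ be holomorphic, none with image in $S$,
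and let $r<1$, $\eta>0$. There are a holomorphic $F:\Delta\to Y$ and
$\kappa_j\in\OO(r\ol\Delta,\Delta)$ with
$\dist(F\circ\kappa_j,F_j)<\eta$ on $r\ol\Delta$ and
$F(\kappa_j(0))=F_j(0)$.
\end{lemma}

\begin{proof}
Increase $r$ so that no $F_j$ takes a singular value on $|z|=r$. Let
$L=[3,3m]\cup\bigcup_j(3j+r\ol\Delta)$. Define a map on $L$ by
$F_j(z-3j)$ on the discs, and by paths in $Y\setminus S$ on the
connecting segments. By Proposition~\ref{regular} it can be
approximated, with interpolation at the centers, by a holomorphic map
on a bounded simply connected neighborhood of $L$. Identify this
neighborhood conformally with $\Delta$.
\end{proof}

\section{Reparametrization}\label{reparam}
\subsection{An infinite Pick problem}
Let $d$ be the hyperbolic distance of curvature $-1$. Fix a group
$\Gamma$ of automorphisms of $\Delta$, a nonempty $\Gamma$-invariant
open set $\Lambda\subset\Delta$, distinct points
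$b_1,\dots,b_M\in\Delta$, and a constant $C_0$. We refer to these as
the \emph{fixed data}.

\begin{lemma}\label{pick}
Let $I$ be finite or countable, and let $\omega_i>0$ $(i\in I)$ with
$\sum\omega_i\le2$. Let $a_{il}$ $(i\in I,\ 1\le l\le M)$ be distinct
points of $\Delta$, and put $a_i=a_{i1}$. Suppose that
$\sigma:\Delta\to\Delta\setminus\Lambda$ is holomorphic and that
\begin{itemize}
\item[(i)] $\sigma(a_{il})=\tau_i(b_l)$, where $\tau_i\in\Gamma$;
\item[(ii)] $d(a_{il},a_i)\le C_0$;
\item[(iii)] $d(\sigma(a_i),\sigma(a_j))\le
d(a_i,a_j)+\log(\omega_i\omega_j)+C_0$ for $i\ne j$.
\end{itemize}
Then there are $\tau_i'\in\Gamma$ and a holomorphic function $\psi$ on
$\Delta$ such that
\[
\psi(a_{il})=\tau_i'(b_l)\ \text{ for all }i,l,\qquad \sup|\psi|<1.
\]
Further, there are $\eta_0>0$ and $r_0<1$, depending only on the fixed
data, such that we can have $|\psi|\le r_0$ whenever
$\sum\omega_i\le\eta_0$.
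\end{lemma}

\begin{proof}
Number $I$ as $1,2,\dots$, and write $\alpha,\beta$ for pairs $(i,l)$.
Constants $c,C>0$ depend only on the fixed data. Put
\[
[a,a']=\frac{1-a\ol{a'}}{\sqrt{(1-|a|^2)(1-|a'|^2)}},
\qquad\text{so that}\quad |[a,a']|=\cosh\frac{d(a,a')}2 .
\]
For values $w=(w_\alpha)$ in $\Delta$, let $\Pi(w)$ be the normalized
Pick matrix, with entries $[w_\alpha,w_\beta]/[a_\alpha,a_\beta]$. We
divide it into $M\times M$ blocks indexed by $I\times I$. Applying one
automorphism to all the points, or to all the values, of a Pick matrix
conjugates it by a diagonal unitary matrix.

Let $\Pi$ be the matrix for the values $\sigma(a_\alpha)$. By (ii) and
(iii),
\begin{equation}\label{off}
1\le|[\sigma(a_{il}),\sigma(a_{jm})]|
\le C\sqrt{\omega_i\omega_j}\;|[a_{il},a_{jm}]|\qquad(i\ne j).
\end{equation}
So the part of $\Pi$ off the diagonal blocks is a Hilbert--Schmidt
operator on $\ell^2$. The entries of the diagonal blocks are bounded
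by $1$, by Schwarz's lemma. Taking $j=1$ in \eqref{off} also gives
\begin{equation}\label{ratio}
1-|a_{il}|^2\le\frac{1-|a_{il}|^2}{1-|\sigma(a_{il})|^2}=O(\omega_i).
\end{equation}

\emph{Step 1: $\Pi\ge\kappa$ for some $\kappa>0$.}
For $x\in\ell^2$ put
\[
c_\alpha=x_\alpha\Bigl(\frac{1-|a_\alpha|^2}{1-|\sigma(a_\alpha)|^2}
\Bigr)^{1/2},\qquad
g(z)=\sum_\alpha\frac{c_\alpha}{1-\bar a_\alpha z}.
\]
By \eqref{ratio}, $\sum|c_\alpha|<\infty$. Let $P_+$ be the orthogonal
projection onto the Hardy space $H^2$. If $x$ has finite support, then
\[
\langle\Pi x,x\rangle=\|g\|_2^2-\|P_+(\bar\sigma g)\|_2^2
\ge\frac1{2\pi}\int_{\partial\Delta}(1-|\sigma|^2)|g|^2 .
\]
The kernels $1/(1-\bar az)$ have positive real part, so by Smirnov's
theorem \cite{garnett} the series for $g$ always converges in
$H^{1/2}$. By Fatou's lemma, the inequality between the two outer
terms holds for every $x\in\ell^2$.

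A nonconstant inner function has dense range in $\Delta$. Since
$\sigma$ omits $\Lambda$, it follows that $|\sigma|<1$ on a boundary
set of positive measure. If $\langle\Pi x,x\rangle=0$, then $g$
vanishes almost everywhere on this set, so $g\equiv0$. Thus
$\sum\bar c_\alpha h(a_\alpha)=0$ for all polynomials $h$, and by
dominated convergence for all $h\in H^\infty$. By \eqref{ratio} the
$a_\alpha$ satisfy the Blaschke condition. Taking for $h$ the Blaschke
product of all but one of them, we get $x=0$.

This argument shows in particular that the Pick matrix of any
holomorphic $\sigma:\Delta\to\Delta\setminus\Lambda$ at $M$ distinct
points is positive definite. Normalize a diagonal block of $\Pi$ by
automorphisms so that $a_i=0$ and $\tau_i$ is the identity. The
normalized maps and points range over a compact family determined by
the fixed data. The points stay distinct because the $b_l$ are
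distinct. Hence
\begin{equation}\label{diag}
\text{every diagonal block of $\Pi$ is at least $c$.}
\end{equation}
So $\Pi$ is invertible modulo compact operators. Being nonnegative and
injective, it is bounded below.

\emph{Step 2: reduction to finitely many values.}
We find $\tau_i'\in\Gamma$, only finitely many of them distinct, such
that $w_{il}=\tau_i'(b_l)$ satisfies $\Pi(w)\ge\kappa/2$. If $I$ is
finite, take $\tau_i'=\tau_i$. Otherwise choose a large $k$, and let
$\eta=\sum_{i>k}\omega_i<1$. Choose $\delta$ with $2\pi/\delta$ an
integer and $\delta\le\min_{i\le k}(1-|a_i|)$. Call $i$ \emph{deep} if
$1-|a_i|<\delta$. Deep indices exceed $k$, and all but finitely many
indices are deep.

On $\mathbb R/\delta\mathbb Z$ put a mass $\omega_i$ at $\arg a_i$ for
each deep $i$. The weak type inequality for the Hardy--Littlewood
maximal function of this measure gives a $\theta$ such that the
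distances $t_i$ from $\arg a_i$ to $\theta+\delta\mathbb Z$ satisfy
\begin{equation}\label{maximal}
\sum_{i\text{ deep},\ t_i\le t}\omega_i\le\frac{C\eta t}\delta
\qquad(t>0).
\end{equation}
In particular $t_i>0$. The grid $\theta+\delta\mathbb Z$ cuts the
circle into arcs. Group the deep indices into classes according to the
arc containing $\arg a_i$, and make every other index a class by
itself. There are finitely many classes.

The numbers $s_i=(1-|a_i|^2)/\omega_i$ are bounded, by \eqref{ratio}.
In each class choose an index at which $s$ is at least half its
supremum over the class. Let $i^*$ be the index chosen in the class of
$i$, and set $\tau_i'=\tau_{i^*}$. Note that
$|a_{i^*}-a_i|\le2\delta$.

Let $i\ne j$. If $i^*=j^*$, the numerators in the $(i,j)$ block of
$\Pi(w)$ are bounded by $C$. By \eqref{off} the entries of that block
are then at most $C\sqrt{\omega_i\omega_j}$. If $i^*\ne j^*$, then
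\eqref{off} for the pair $i^*,j^*$, together with (ii), bounds them by
\begin{align*}
C\sqrt{\omega_{i^*}\omega_{j^*}}\,
\frac{|[a_{i^*},a_{j^*}]|}{|[a_i,a_j]|}
&=C\sqrt{\omega_i\omega_j}\sqrt{\frac{s_is_j}{s_{i^*}s_{j^*}}}\,
\frac{|1-a_{i^*}\bar a_{j^*}|}{|1-a_i\bar a_j|}\\
&\le2C\sqrt{\omega_i\omega_j}
\Bigl(1+\frac{4\delta}{|1-a_i\bar a_j|}\Bigr).
\end{align*}
If $i$ or $j$ is not deep, then $|1-a_i\bar a_j|\ge\delta$. If both
are deep, their arguments lie in different arcs, so
$|1-a_i\bar a_j|\ge(t_i+t_j)/\pi$.

Conjugate $\Pi(w)$ by a diagonal unitary matrix, equal to the identity
for $i\le k$, so that its diagonal blocks become those of $\Pi$. The
result agrees with $\Pi$ in the blocks with $i=j$ or $i,j\le k$. In
the other blocks the entries of the difference are at most
\[
C\sqrt{\omega_i\omega_j}
+C\,\frac{\delta\sqrt{\omega_i\omega_j}}{t_i+t_j},
\]
the second term being present only when $i$ and $j$ are deep. The
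first terms form a matrix of Hilbert--Schmidt norm at most
$C\sqrt\eta$. For the second terms, \eqref{maximal} and the
monotonicity of the integrand give
\[
\sum_{j\text{ deep}}\frac{\delta\sqrt{\omega_i\omega_j}}{t_i+t_j}
\sqrt{\frac{\omega_j}{t_j}}
\le C\eta\sqrt{\omega_i}\int_0^\infty\frac{dt}{(t_i+t)\sqrt t}
=C\pi\eta\sqrt{\frac{\omega_i}{t_i}} .
\]
By Schur's test they form a matrix of norm at most $C\eta$. So
$\Pi(w)\ge\kappa-C\sqrt\eta\ge\kappa/2$ when $k$ is large.

\emph{Step 3: interpolation.}
The matrix with entries $1/[a_\alpha,a_\beta]$ has norm at most $C$,
by \eqref{off}. The matrix with entries
$(1-w_\alpha\bar w_\beta)/[a_\alpha,a_\beta]$ is at least
$\frac\kappa2\min(1-|w_\alpha|^2)$, which is positive because there
are finitely many values. So it remains nonnegative when each
$w_\alpha$ is replaced by $w_\alpha/r$, for some $r<1$. Pick's theorem
\cite{garnett} and a normal families argument give $\psi$ with
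$|\psi|\le r$ and $\psi(a_\alpha)=w_\alpha$.

For the last assertion take every $\tau_i'$ to be the identity. By
\eqref{off} and \eqref{diag}, $\Pi(w)\ge c-C\sum\omega_i\ge c/2$ if
$\eta_0$ is small. Step 3 then gives an $r$ depending only on the
fixed data.
\end{proof}

\subsection{Maps close to the identity}
Let $B\subset\cx$ be compact with connected complement. Let
$N\Subset N'$ be bounded simply connected domains with smooth
boundary, such that $N'\not\subset B\cup\ol N$. Let $W$ be the
component of $B^\circ\cup N'$ containing $N'$, and let
$\pi:\Delta\to W$ be its universal covering.

\begin{proposition}\label{lift}
Let $Q\subset B\cap N$ be compact and $\eta>0$. There are $r<1$, a
holomorphic function $\psi$ on $B^\circ$, and functions $\psi_n$
holomorphic on neighborhoods of $B\cap N$, such that
\begin{enumerate}
\item $|\psi|\le r$ and $|\psi_n|\le r$;
\item $\psi_n\to\psi$ pointwise on $B^\circ\cap N$;
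\item $|\pi(\psi_n(z))-z|<\eta$ for $z\in Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Montel's theorem and the identity theorem, there are distinct
$z_1,\dots,z_M\in N$ such that every holomorphic map $N\to W$ fixing
them is within $\eta$ of the identity on $Q$. Let $\lambda$ be a
branch of $\pi^{-1}$ on $N'$. As fixed data we take the covering group
$\Gamma$, the set $\Lambda=\pi^{-1}(N'\setminus(B\cup\ol N))$, the
points $b_l=\lambda(z_l)$, and a large $C_0$.

\emph{Auxiliary surfaces.}
Choose decreasing bounded open sets $D_n\supset B$, with simply
connected components, such that $\bigcap\ol{D_n}=B$. Call two points
of $B^\circ\cap N$ equivalent if they lie in the same component of
$D_n\cap N$ for every $n$. The classes are open, so we may list them
as $T_1,T_2,\dots$. Let $T_i^n$ be the component of $D_n\cap N$
containing $T_i$. If $i\ne j$, then $T_i^n\ne T_j^n$ for large $n$.

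Form $R_n$ by gluing to $D_n$, along each component of $D_n\cap N$, a
separate copy of $N$. This is a Hausdorff Riemann surface, since we
glue along whole components. Its components are simply connected, by
van Kampen's theorem. They are conformally discs, since the projection
$R_n\to\cx$ is bounded. Let $\beta_i^n:N\to R_n$ be the copy glued
along $T_i^n$, and let $a_i^n=\beta_i^n(z_1)$.

Let $\omega_i^n$ be the harmonic measure in $N$, at $z_1$, of
$J_i^n=\partial N\cap D_n\cap\ol{T_i^n}$. As $\partial N$ is smooth,
these sets are open in $\partial N$, and they are disjoint for
distinct components. They decrease with $n$. Therefore the numbers
$\omega_i=2^{-i}+\lim_n\omega_i^n$ satisfy $\sum\omega_i\le2$.

As $z$ tends to a point of $\partial N\setminus J_i^n$, the point
$\beta_i^n(z)$ leaves every compact subset of $R_n$. So $\omega_i^n$
is the harmonic measure, in $\beta_i^n(N)$ and at $a_i^n$, of the
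boundary of $\beta_i^n(N)$ in $R_n$. Suppose that this boundary has a
point at hyperbolic distance $\ell$ from $a_i^n$. Being simply
connected, $\beta_i^n(N)$ then contains no circle about $a_i^n$ of
radius $\ell$ or more. Beurling's projection theorem
\cite[Chapter 3]{ahl} gives
$\omega_i^n\ge\frac2\pi\arcsin e^{-\ell}\ge\frac12e^{-\ell}$. Hence,
for large $n$,
\begin{equation}\label{ball}
\beta_i^n(N)\text{ contains the disc about $a_i^n$ of radius }
\ell_i=\max\{0,-\log(2\omega_i)\}.
\end{equation}

\emph{Passage to the limit.}
Put $i$ and $j$ in the same \emph{family} if the distance from $a_i^n$
to $a_j^n$ in $R_n$ is bounded in $n$. (Points in different components
are at infinite distance.) If a component $V$ of $B^\circ$ meets both
$T_i$ and $T_j$, then $i$ and $j$ are in the same family. This follows
from Schwarz's lemma for $\beta_i^n$, $\beta_j^n$ and the inclusion
$V\subset R_n$.

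Fix a family $I$ and $i_0\in I$. Let $\zeta_n$ map the component of
$R_n$ containing $a_{i_0}^n$ conformally onto $\Delta$, with
$\zeta_n(a_{i_0}^n)=0$. Let $\varphi_n:\Delta\to\cx$ be $\zeta_n^{-1}$
followed by the projection. Passing to a subsequence, which can be
taken common to all families, we have locally uniform limits
\[
\varphi_n\to\varphi,\qquad
\zeta_n\circ\beta_i^n\to\beta_i:N\to\Delta,\qquad
\zeta_n|_V\to\zeta_V:V\to\Delta .
\]
Here $i\in I$, and $V$ is any component of $B^\circ$ meeting
$\bigcup_{i\in I}T_i$. We have $\varphi\circ\beta_i=\mathrm{id}$, and
$\zeta_V=\beta_i$ on $V\cap T_i$. By Hurwitz's theorem the sets
$\beta_i(N)$ are disjoint, so the points $a_{il}=\beta_i(z_l)$ are
distinct.

The set $\varphi(\Delta)$ is open and connected, contains $N$, and
lies in $B\cup\ol N$. So it lies in $W$, and $\varphi=\pi\circ\sigma$
for a holomorphic $\sigma:\Delta\to\Delta\setminus\Lambda$. We check
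the hypotheses of Lemma~\ref{pick}. Each $\sigma\circ\beta_i$ is a
branch $\tau_i\circ\lambda$ of $\pi^{-1}$, which gives (i). Schwarz's
lemma for $\beta_i$ gives (ii).

By \eqref{ball}, $d(a_i,a_j)\ge\ell_i+\ell_j$ for $i\ne j$, and
$\varphi$ maps the closed disc of radius $\ell_i$ about $a_i$ into
$\ol N$. Hence $\sigma$ maps this disc into $\tau_i(\lambda(\ol N))$,
whose hyperbolic diameter $C_1$ is independent of $i$ and $I$. Apply
Schwarz's lemma to the part of the geodesic from $a_i$ to $a_j$ lying
between the two discs. We obtain
\[
d(\sigma(a_i),\sigma(a_j))\le d(a_i,a_j)-\ell_i-\ell_j+2C_1,
\]
which gives (iii). The constant $C_0$ is the same for all families.

\emph{Conclusion.}
Let $\psi_I$ be the function given by Lemma~\ref{pick}. All but
finitely many families have $\sum_{i\in I}\omega_i\le\eta_0$. So a
single $r<1$ bounds all the $|\psi_I|$, and also $|\lambda|$ on $N$.
For $i\in I$ put $u_i=\psi_I\circ\beta_i$. Then $\pi\circ u_i$ fixes
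$z_1,\dots,z_M$, so it is within $\eta$ of the identity on $Q$.

Set $\psi=\psi_I\circ\zeta_V$ on each component $V$ as above, and
$\psi=0$ on the components of $B^\circ$ which miss $N$. Thus
$\psi=u_i$ on $T_i$. On a component of $D_n\cap N$ set $\psi_n=u_i$,
where $i$ is the least index such that the component contains $T_i$.
If there is no such index, set $\psi_n=\lambda$. Then (1) and (3)
hold. For each $i$ we have $\psi_n=\psi$ on $T_i$ for large $n$, which
gives (2).
\end{proof}

Because $r<1$, there is room to make the function $\psi$ continuous on
$B$ by a linear correction. This is done by the usual localization
with the Cauchy transform.

\begin{lemma}\label{linear}
Let $B$ be compact with finitely many holes, $N$ open, and
$Q\subset B\cap N$ compact. Let $\psi,\psi_n$ be holomorphic functions
satisfying (1) and (2) of Proposition~\ref{lift}. Let values $w_p$
with $|w_p|\le r$ be given at finitely many points
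$p\in\partial B\setminus N$. Then there are $v_n\in\A(B)$ such that
$\limsup\|v_n\|_B\le r$, $v_n-\psi_n\to0$ uniformly on $Q$,
$v_n\to\psi$ pointwise on $B^\circ$, and $v_n(p)\to w_p$.
\end{lemma}

\begin{proof}
By (F5), take $h_n\in\A(B)$ with $|h_n|\le r$ and $h_n\to\psi$ on
$B^\circ$. Composing a peak function at $p$ with automorphisms of the
disc gives $e_n\in\A(B)$ with $|e_n|\le1$, $e_n(p)=1$, and $e_n\to-1$
at all other points. Replace $h_n$ by
\[
\tfrac14(1+e_n)^2w_p+\tfrac14(1-e_n)^2h_n .
\]
The bound $r$ is kept, since $|1+e_n|^2+|1-e_n|^2\le4$. Doing this for
each $p$ in turn, we also have $h_n(p)\to w_p$.

Let $\chi:\cx\to[0,1]$ be smooth, compactly supported in $N$, and
equal to $1$ on $Q$. By dominated convergence,
$(\psi_n-h_n)\partial_{\bar z}\chi\to0$ in $L^4(B^\circ)$. So its
Cauchy transform over $B^\circ$ tends to zero uniformly on $B$.
Subtract this transform from $\chi\psi_n+(1-\chi)h_n$ to get $v_n$.
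\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainproof}
\subsection{The part of $K$ without interior}

\begin{lemma}\label{thin}
Let $Y$ be locally irreducible and $K_0=\ol{K^\circ}$. Every
$f\in\A(K,Y)$ is a uniform limit of maps $g\in\A(K,Y)$ which equal $f$
on $K_0\cup\PP$, are holomorphic near $\PP\setminus K_0$, and satisfy
$g^{-1}(S)\subset K_0\cup\PP$.
\end{lemma}

\begin{proof}
Extend $f$ continuously to a neighborhood of $K$. For
$p\in\PP\setminus K_0$ take a disc $F$ through $f(p)$ as in (F2), and
a small $\delta$. Redefine $f(p+te^{i\theta})$ to be
\[
F(te^{i\theta}),\qquad F((2\delta-t)e^{i\theta}),\qquad
f(p+3(t-2\delta)e^{i\theta})
\]
for $t$ in $[0,\delta]$, $[\delta,2\delta]$, $[2\delta,3\delta]$
respectively. This is a small change. Let $K_1$ consist of $K_0$ and
the points of $K$ at distance at most $\delta$ from
$\PP\setminus K_0$.

The continuous maps $K\to Y$ equal to $f$ on $K_1$ form a complete
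metric space contained in $\A(K,Y)$. For compact
$L\subset K\setminus K_1$, those with $g(L)\cap S=\emptyset$ form an
open subset. By Baire's theorem it suffices to show that this subset
is dense.

Extend a given $g$ to a neighborhood of $K$. Take the closed squares
of a fine grid which meet $L$. They miss $K_1$, so each has an
interior point outside $K$. Since $S$ is nowhere dense, (F2) lets us
perturb $g$ slightly on the edges of these squares so that it avoids
$S$ there. By (F1) this extends to a small perturbation $g_1$ of $g$,
unchanged on $K_1$. Let $\xi$ project the part of $K$ in each square
radially onto the edges, from an interior point outside $K$, and let
$\xi$ fix the rest of $K$. Then $g_1\circ\xi$ is close to $g$ and
avoids $S$ on $L$.
\end{proof}

We now begin the proof of Theorem~\ref{main}. By Lemma~\ref{thin} we
may assume that $f^{-1}(S)\setminus E$ is a subset of $\PP$ near which
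$f$ is holomorphic. By Proposition~\ref{regular} we may also assume
$E\ne\emptyset$. Take $Z$ from Lemma~\ref{stein}. Let $\epsilon>0$ be
so small that the points within distance $\epsilon$ of the graph, in
each of the two coordinates, lie in a compact set $Z_0\subset Z$.

\subsection{A neighborhood of $E$}
In a compact metric space, each component is the intersection of its
open and closed neighborhoods. So by (a), $E$ is a disjoint union of
finitely many compact sets $E_j$ with $f(E_j)\subset Y_j$, where
$Y_j\subset Y$ is open, connected, and of diameter less than
$\epsilon$. Choose disjoint open sets $U_j\supset E_j$ so small that
\[
f(K\cap\ol{U_j})\subset Y_j,\qquad U_j\times Y_j\subset Z_0,\qquad
\PP\cap U_j\subset E,
\]
and, by (b), that $U=\bigcup U_j$ meets finitely many holes of $K$. We
arrange that each $p\in\PP\cap K^\circ$ which is an isolated point of
$E$ forms one of the $E_j$ by itself, with $U_j\subset K^\circ$.

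Every component $O$ of $\sph\setminus E$ contains a hole of $K$.
Otherwise $O\subset K^\circ$, and for each holomorphic $h$ on $Z$
vanishing on $Z_{\rm sing}$, the function $h\circ\hat f$ vanishes on
$\partial O$, hence on $O$. This would give $O\subset E$. By
compactness, only finitely many components $O$ meet $\sph\setminus U$,
and the others contain holes lying in $U$. So there are finitely many
components in all.

In each $O$ choose a connected, smoothly bounded $O'\Subset O$ which
contains the compact set $O\setminus U$ and meets every hole lying in
$O$. This is possible because only finitely many holes meet $U$. Then
\[
X=\sph\setminus\bigcup_O O'
\]
is a smoothly bounded compact neighborhood of $E$ contained in $U$.

By Proposition~\ref{regular} we may assume that $f$ is holomorphic
near $K\setminus X^\circ$. We next extend $f$ to a neighborhood of
$\partial X$. By (F2) there is a smooth map $G$ on such a
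neighborhood, with values in $Y_j\setminus S$ near
$\partial X\cap U_j$, which agrees with $f$ near $K\cap\partial X$. Let
$L$ be the union of $K$ and the closed $\eta$-neighborhood of
$(K\setminus X^\circ)\cup\partial X$. For small $\eta$, the maps $f$
and $G$ together define a map on $L$. Its $\bar z$-derivative is
bounded independently of $\eta$, and is supported within distance
$\eta$ of $\partial X$. So Lemma~\ref{correct} applies when $\eta$ is
small.

These changes are arbitrarily small on $K$, and they alter neither
$f|_\PP$ nor $K\cap f^{-1}(S)$. We may therefore assume that
\emph{$f$ is holomorphic on a neighborhood of
$(K\setminus X^\circ)\cup\partial X$, maps $K\cap U_j$ into $Y_j$, and
maps $\partial X\cap U_j$ into $Y_j\setminus S$.}

\subsection{Approximation near $E$}\label{local}
Fix a component $X'\subset U_j$ of $X$. The set $B=K\cap X'$ has
finitely many holes. Let $\gamma$ be a boundary curve of $X'$. It is a
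boundary curve of some $O'\Subset O$. Let $\Omega_\gamma$ be the
component of $\sph\setminus\gamma$ which misses $O'$. Then
\[
O\cap\ol{\Omega_\gamma}\subset X'\subset\ol{\Omega_\gamma}.
\]
Indeed, the first set is connected, contains $\gamma$ and lies in $X$,
while the last is a component of $\sph\setminus O'$. In particular,
different boundary curves of $X'$ lie in different components $O$. Put
\[
B_\gamma=\ol{\Omega_\gamma}\setminus(O\setminus K).
\]
This compact set contains $B$, and $B_\gamma\cap O\subset B$. Its
complement is connected, because $O\setminus K$ is a union of holes,
each of which meets $O'$.

\begin{lemma}\label{rado}
If a component $V$ of $B_\gamma^\circ$ meets $O$, then $V\setminus O$
is discrete in $V$, and $V$ is a component of $B^\circ$.
\end{lemma}

\begin{proof}
The open set $V\cap O$ lies in $B\setminus E$, where $f$ has
nonsingular values. Choose a holomorphic $h$ on $Z$, vanishing on
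$Z_{\rm sing}$, with $h\circ\hat f\not\equiv0$ on $V\cap O$. Since
$\partial O\subset E$, the extension of this function by zero to $V$
is continuous. By Rad\'o's theorem it is holomorphic. So
$V\setminus O$ is discrete, and $V\subset\ol{V\cap O}\subset B$.
\end{proof}

If $X'\subset K$, then $f$ is already holomorphic near $X'$, and we do
nothing. Assume $X'\not\subset K$. Then no boundary curve $\gamma$
lies in $K$. For otherwise $B_\gamma=\ol{\Omega_\gamma}$, its
complement being connected, and Lemma~\ref{rado} gives
$\Omega_\gamma\subset K$.

So $K\cap\gamma$ lies in a closed arc of $\gamma$. Take thin, simply
connected, smoothly bounded neighborhoods
$N_\gamma\Subset N_\gamma'\subset O$ of this arc, such that
$f:N_\gamma'\to Y_j\setminus S$ is holomorphic and
$N_\gamma'\setminus\ol{N_\gamma}$ meets $O'$. Put
$N=\bigcup_\gamma N_\gamma$.

\begin{lemma}\label{near}
For each compact $Q\subset B\cap N$ and each $\eta>0$ there is a
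$g\in\OO(B,Y_j)$ with $\dist(g,f)<3\eta$ on $Q$ and $g=f$ on
$\PP\cap B$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{lift} to $B_\gamma$, $N_\gamma$, $N_\gamma'$
and $Q\cap N_\gamma$. (If necessary, first send a point of
$O'\setminus\ol{N_\gamma'}$ to infinity by a M\"obius map.) We get a
covering $\pi_\gamma:\Delta\to W_\gamma$ and functions
$\psi^\gamma,\psi_n^\gamma$, with a common bound $r<1$ for all
$\gamma$. By Lemma~\ref{rado}, $W_\gamma\subset B^\circ\cup N_\gamma'$.
So $F_\gamma=f\circ\pi_\gamma$ is a holomorphic disc in $Y_j$, not
contained in $S$. With enough accuracy in Proposition~\ref{lift}, we
have $\dist(F_\gamma\circ\psi_n^\gamma,f)<\eta$ on $Q\cap N_\gamma$
for all $n$.

Apply Lemma~\ref{merge}, in $Y_j$, to the discs $F_\gamma$ and to
discs from (F2) centered at the points $y\in f(\PP\cap B)$. This gives
$F:\Delta\to Y_j$, maps $\kappa_\gamma$, and points $w_y\in\Delta$,
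with $F(w_y)=y$ and
\begin{equation}\label{close}
\dist(F\circ\kappa_\gamma\circ\psi_n^\gamma,f)<2\eta
\quad\text{on }Q\cap N_\gamma .
\end{equation}

Put $\Psi_n=\kappa_\gamma\circ\psi_n^\gamma$ near $B\cap N_\gamma$.
Define $\Psi$ on each component $V$ of $B^\circ$ as follows.
\begin{itemize}
\item If $V$ meets $N_\gamma$, put $\Psi=\kappa_\gamma\circ\psi^\gamma$.
By Lemma~\ref{rado} this happens for at most one $\gamma$.
\item If $V$ contains a point $p\in\PP$, put $\Psi=w_{f(p)}$. Such a
$p$ lies in $E$, and it is not isolated in $E$ because
$X'\not\subset K$. So $V\subset E$ by the identity theorem. Thus $V$
misses $N$, and $f$ is constant on $\PP\cap V$ by (a).
\item Otherwise put $\Psi=0$.
\end{itemize}
All these functions, and the points $w_y$, are bounded by some $r'<1$.
Also $\Psi_n\to\Psi$ on $B^\circ\cap N$.

Lemma~\ref{linear} gives $v_n\in\A(B)$ with $\limsup\|v_n\|_B\le r'$,
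$v_n-\Psi_n\to0$ uniformly on $Q$, and $v_n(p)\to w_{f(p)}$ for all
$p\in\PP\cap B$. By Mergelyan's theorem and Lagrange interpolation we
may take $v_n\in\OO(B)$ and $v_n(p)=w_{f(p)}$. Since $F$ is uniformly
continuous on compact subsets of $\Delta$, \eqref{close} shows that
$g=F\circ v_n$ has the required properties for large $n$.
\end{proof}

\subsection{End of proof of Theorem~\ref{main}}
Let $\chi:\cx\to[0,1]$ be smooth and supported in the union of the
components $X'\not\subset K$. On each of them let $\chi=1$ outside a
thin neighborhood of $\partial X'$, so that
$K\cap X'\cap\supp(1-\chi)$ lies in the set $N$ of \S\ref{local}. Then
$f$ is holomorphic near $K\cap\supp(1-\chi)$.

Lemma~\ref{near}, applied on each $X'$ with $\eta=1/\nu$, supplies
maps $g_\nu$ as in Proposition~\ref{patch}. Their graphs lie in $Z_0$.
Also $\dist(g_\nu,f)<\epsilon$ on $K\cap X'$, since both maps take
values in $Y_j$. Proposition~\ref{patch}, with $H=K$, gives
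$f_\nu\in\OO(K,Y)$ with $f_\nu=f$ on $\PP$ and
$\dist(f_\nu,f)<2\epsilon$ for large $\nu$. \qed

\subsection{Proof of Corollary~\ref{jordan}}
The boundary of $K$ is a finite graph, so $K$ has finitely many holes.
Let $\Omega$ be a summand with $f(\Omega)\not\subset S$. Choose a
holomorphic $h$ on $Z$, vanishing on $Z_{\rm sing}$, with
$h\circ\hat f\not\equiv0$ on $\Omega$. This function has countably
many zeros in $\Omega$, and by Rad\'o's theorem it vanishes on no arc
of $\partial\Omega$. So in the first case $E$ is a countable union of
zero-dimensional compact sets. It is therefore totally disconnected,
and Theorem~\ref{main} applies.

Now let $K=\ol\Omega$ and let $Y$ be arbitrary. Replace $Y$ by the
smallest closed analytic subset containing $f(K)$. Then $f^{-1}(S)$ is
discrete in $\Omega$, and on $\Omega'=\Omega\setminus f^{-1}(S)$ the
map $f$ lifts to the normalization $\widetilde Y$. The map
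$\widetilde Y\to Y$ is finite, and each point of $K$ has arbitrarily
small neighborhoods meeting $\Omega'$ in a connected set. So each
cluster set of the lift is finite and connected, and the lift extends
to an element of $\A(K,\widetilde Y)$. Normal spaces are locally
irreducible. Apply the first case to the lift, and project to $Y$.
\qed

\subsection{Proof of Corollary~\ref{sections}}
Regard $\phi$ as a function on $Z$. The vector fields on $\cx^q$
preserving the ideal of $Z$ form a coherent sheaf. Since $\phi$ is a
submersion, $V\mapsto V\phi$ maps this sheaf onto $\OO_Z$. By
Theorem B there is a global $V$ with $V\phi=1$. Its flow $\Theta_t$
preserves $Z$ and satisfies $\phi\circ\Theta_t=\phi+t$. Let
$g\in\OO(K,Y)$ be close to $f$ and equal to $f$ on $\PP$. The
projection to $Y$ of $\Theta_{z-\phi(g(z))}(\hat g(z))$ is a section
with the same properties. \qed

\section{Proof of Theorem~\ref{sharp}}\label{examples}
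\subsection{Locally reducible spaces}
Some connected open $U\subset Y$ is the union of two proper closed
analytic subsets $U_1,U_2$. Let $f$ be a path in $U$ from
$U_1\setminus U_2$ to $U_2\setminus U_1$. A close holomorphic
approximation maps a connected neighborhood of $[-1,1]$ into $U$, hence
into $U_1$ or into $U_2$. This is impossible at one of the endpoints.

\subsection{Two tangent discs}
The singular locus of this hypersurface consists of the lines
$x=y=w=0$ and $t=x=y=0$. It has codimension two, so $Y$ is normal by
Oka's criterion. Let $K=\ol\Delta\cup(2+\ol\Delta)$. In the
coordinates $(t,x,y,w)$ put
\[
f(z)=(z,0,0,0)\ \text{ on }\ol\Delta,\qquad
f(z)=(1,z-1,1-z,0)\ \text{ on }2+\ol\Delta .
\]
If $g=(t,x,y,w)\in\OO(K,Y)$ is close to $f$, then $t$ has a simple
zero in $\Delta$, by Rouch\'e's theorem. We use the classical
valuation argument for this cubic form. Those of $x^3$, $ty^3$,
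$t^2w^3$ which are not identically zero have, at the zero of $t$,
orders that are distinct modulo $3$. Their sum is zero, so
$x=y=w=0$ on $\Delta$, and hence on the connected set $K$. This is
incompatible with $f(3)=(1,2,-2,0)$.

\subsection{Infinitely many holes}
Here $Y$ is the cone over the Fermat quartic $\Sigma$, a compact curve
of genus $3$. It is normal and singular only at $0$. Write $[y]$ for
the image in $\Sigma$ of $y\in Y\setminus\{0\}$. This projection is a
bundle with connected fibers, so some loop in $Y\setminus\{0\}$
projects to a nonzero class of $H_1(\Sigma,\mathbb Z)$. By
Proposition~\ref{regular} we may take this loop to be the restriction
to $\partial\Delta$ of a holomorphic map
\[
c:\{\zeta:\bigl|\log|\zeta|\bigr|<2\eta\}\to Y\setminus\{0\}.
\]
Choose $0<\beta<1/4$ so small that the closed geodesic of the annulus
$\{\beta<|\zeta|<1/4\}$ is shorter than every noncontractible loop in
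$\Sigma$, both lengths being hyperbolic. By Schwarz's lemma, every
holomorphic map from this annulus to $\Sigma$ sends that geodesic to a
contractible loop.

The discs $\{|1+e^k\xi|\le1/4\}$, $k\ge1$, are disjoint and lie in
$\Delta\setminus\{0\}$. Put
\[
K'=\ol\Delta\setminus\bigcup_{k\ge1}\{|1+e^k\xi|<\beta\},\qquad
v(\xi)=\sum_{k\ge1}\frac1{1+e^k\xi}.
\]
The terms with $e^k|\xi|\le1/2$ are $1+O(e^k|\xi|)$, and those with
$e^k|\xi|\ge2$ are $O(e^{-k}|\xi|^{-1})$. At most two terms remain,
and on $K'$ they are bounded by $1/\beta$. So $v(\xi)+\log|\xi|$ is
bounded on $K'\setminus\{0\}$. Choose an integer $n$ such that $n\eta$
exceeds this bound, and set
\[
K=\{z:z^n\in K'\},\qquad m(z)=z\exp\bigl(v(z^n)/n\bigr),\qquad
f(z)=z\,c(m(z)),
\]
with $f(0)=0$. Since $\bigl|\log|m|\bigr|<\eta$ on $K\setminus\{0\}$,
we have $f\in\A(K,Y)$ and $f^{-1}(S)=\{0\}$. The function $m$ has
winding number one on $\partial\Delta$, so the loop
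$[f]|_{\partial\Delta}$ is not homologous to zero.

The origin is the only point of $\partial K$ which is not on the
boundary of a hole. By a theorem of Vitu\v skin, a set with only
countably many such points has property $A_1$
\cite[Chapter VIII]{gam}.

Suppose that $g\in\OO(K,Y)$ is close to $f$, and let $D$ be a
connected neighborhood of $K$ on which $g$ is defined. The zeros of
$g$ are isolated, so $[g]$ extends to a holomorphic map $D\to\Sigma$.
Now $D$ contains all but finitely many holes of $K$. Each bounded hole
is surrounded by an annulus in $K$ which $1+e^kz^n$, for some $k$,
maps conformally onto $\{\beta<|\zeta|<1/4\}$. So $\partial\Delta$ is
homologous in $D$ to a finite sum of closed geodesics of such annuli.
By the choice of $\beta$, the loop $[g]|_{\partial\Delta}$ is
homologous to zero. But it is close to $[f]|_{\partial\Delta}$, hence
homotopic to it. This is a contradiction. \qed

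\section{A Problem}
Condition (a) of Theorem~\ref{main} cannot be deleted, but we have not
shown that it is the weakest possible. The example in
Theorem~\ref{sharp}(2) sends a whole component of $K^\circ$ into $S$.

\emph{Let $K$ have finitely many holes, let $Y$ be locally
irreducible, and suppose that $f\in\A(K,Y)$ maps no component of
$K^\circ$ into $S$. Is $f$ approximable?}

We have shown that the answer is yes if $S$ is discrete, if
$K\in\mathfrak C_0$, or if $K^\circ=\emptyset$. The case that remains
is the one in which $f$ maps a continuum in the boundary of $K^\circ$
nonconstantly into $S$.

\end{document}
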